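\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cs}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title[Classical solutions with optimal decay]{Classical solutions of the Boltzmann equation for measurable data with optimal polynomial decay}
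\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially inhomogeneous, non-cutoff Boltzmann equation with $\gamma\in(-3,1]$ and $s\in(0,1)$. We construct a local classical solution for every nonnegative measurable initial datum bounded by a multiple of $\br v^{-q}$, where $q>3+\gamma+2s$ if $\gamma\le0$ and $q\ge5+\gamma$ if $\gamma>0$. No lower bound on the datum is assumed. Both exponents are sharp: the collision integral can diverge when $q\le 3+\gamma+2s$, and for hard potentials with $3+\gamma+2s<q<5+\gamma$ we give a datum that has no solution in the same weighted space. The main step is to show that every weak solution with decay of order $q>3+\gamma+2s$ and nonzero initial datum is positive and classical.
\end{abstract}

\maketitle

\section{Introduction}

The Boltzmann equation for a particle density $f(t,x,v)\ge0$, with $x,v\in\R^3$, is
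\begin{equation}\label{e.B}
\cT f:=(\partial_t+v\cdot\nabla_x)f=Q(f,f).
\end{equation}
We are interested in large initial data $\fin$ that are controlled only in the norm $\|g\|_{L^\infty_q}=\|\br v^qg\|_{L^\infty}$.

Henderson, Snelson, and Tarfulea \cite[Theorem 1.1]{HST} showed that such data generate classical solutions under three conditions: the potential is soft, $q>3+2s$, and $\fin$ is bounded below by a positive constant on some ball of phase space. They left hard potentials, and data that are nowhere uniformly positive, as open problems. This article solves both problems and determines the admissible values of $q$.

\subsection{The collision operator}
With $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$ and $v_*'=v+v_*-v'$, let
\[
Q(f,g)(v)=\int_{\R^3}\int_{\mathbb S^2}|v-v_*|^\gamma b(\cos\theta)\big[f(v_*')g(v')-f(v_*)g(v)\big]\dd\sigma\dd v_*,
\]
where $\theta$ is the angle between $\sigma$ and $v-v_*$. Throughout,
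\[
\gamma\in(-3,1],\qquad s\in(0,1),\qquad b(\cos\theta)\sin\theta\approx\theta^{-1-2s},\qquad q_0:=3+\gamma+2s .
\]
Replacing $b(\cos\theta)$ by $[b(\cos\theta)+b(-\cos\theta)]1_{\theta\le\pi/2}$ does not change $Q(f,f)$, so we assume that $\theta\le\pi/2$.

The operator is not defined on $L^\infty_q$ if $0<q\le q_0$. Indeed, take $f=\br v^{-q}$ and $v=0$. Then $\br{v'}^2\br{v_*'}^2=\br{v_*}^2+|v'|^2|v_*'|^2$, so the integrand is nonpositive. For large $v_*$, the angles $\theta\approx|v_*|^{-1}$ contribute at most $-c|v_*|^{\gamma+2s-q}$. Hence $Q(f,f)(0)=-\infty$.

\subsection{Main results}
A solution is \emph{classical} if $f$, $\cT f$ and $Q(f,f)$ are continuous and \eqref{e.B} holds pointwise. \emph{Weak} solutions are distributional ones, see \eqref{e.weak}. The kinetic H\"older spaces $C^\beta_\ell$ are recalled in Section \ref{s.spaces}.

\begin{theorem}\label{t.main}
Assume that
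\begin{equation}\label{e.q}
q>3+\gamma+2s\quad\text{if }\gamma\le0,\qquad\qquad q\ge5+\gamma\quad\text{if }\gamma>0 .
\end{equation}
Let $0\le\fin\in L^\infty_q(\R^6)$. There are $T>0$, depending only on $q$ and $\|\fin\|_{L^\infty_q}$, and a weak solution $0\le f\in L^\infty_q([0,T]\times\R^6)$ with datum $\fin$, such that:
\begin{enumerate}
\item[(a)] $f$ is classical and locally of class $C^{2s+\alpha}_\ell$ in $(0,T]\times\R^6$, where $\alpha=\alpha(\gamma,s,q)>0$. It is strictly positive there unless $\fin=0$ a.e.
\item[(b)] If $\fin\in L^\infty_p$ for some $p>q$, then $f\in L^\infty_p([0,T]\times\R^6)$.
\item[(c)] For all $k,n\ge0$ there is $p(k,n)$ such that, if $\fin\in L^\infty_{p(k,n)}$, all derivatives of $f$ of order at most $k$ lie in $L^\infty_n(K\times\R^3)$ for each compact $K\subset(0,T]\times\R^3$.
\end{enumerate}
\end{theorem}

The regularity in this theorem does not depend on how the solution is constructed.

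\begin{theorem}\label{t.reg}
Let $q>q_0$, and let $f\in L^\infty_q((0,T)\times\R^6)$ be any weak solution whose datum is not a.e.\ zero. After modification on a null set, $f$ is a positive classical solution in $(0,T)\times\R^6$, locally of class $C^{2s+\alpha}_\ell$ with $\alpha=\alpha(\gamma,s,q)>0$. If $\|f\|_{L^\infty_q}\le N$ and $\int_{B_N\times B_N}\fin\ge1/N$, its $C^{2s+\alpha}_\ell$ norm on a compact set is bounded in terms of $q$, $N$, $T$ and that set.

If also $f\in L^\infty_{p(k,n)}$, the conclusion of Theorem \ref{t.main}(c) holds on $(0,T)$, with bounds depending in addition on $k$, $n$ and $\|f\|_{L^\infty_{p(k,n)}}$.
\end{theorem}

In particular, the weak solutions of \cite[Theorem 1.3]{HST} with nonzero data are classical. Our last result shows that \eqref{e.q} cannot be weakened.

\begin{theorem}\label{t.non}
Let $\gamma\in(0,1]$ and $q_0<q<5+\gamma$. For
\[
\fin(x,v)=\br v^{-q}\,1_{\{x_1>0\}\cup\{|v|^2>|x|\}},
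\]
there is no weak solution in $L^\infty_q((0,T)\times\R^6)$ for any $T>0$.
\end{theorem}

Thus, among the exponents $q>q_0$, every nonnegative datum in $L^\infty_q$ has a local classical solution in $L^\infty_q$ if and only if \eqref{e.q} holds.

\subsection{Related work}

\subsubsection{Existence}
We refer to \cite{HST} for the earlier theory in Sobolev spaces. Besides the theorem quoted above, \cite{HST} treats $\gamma=0$, without higher regularity, and constructs weak solutions for $\gamma<0$ and $q>q_0$. For $\gamma\geq0$, Li, Li, and Xu \cite{LLX} proved existence and uniqueness on the torus for data with three $x$-derivatives, polynomial decay of high order, and mass density bounded below.

\subsubsection{Decay estimates}
Polynomial barriers for \eqref{e.B} were used in \cite{IMS,HST,HSTd}. Golding, Henderson, and Silvestre \cite{GHS} proved an a priori $L^\infty_q$ estimate that covers hard potentials and needs no mass lower bound, for $q$ above a threshold that they do not compute. For the Landau equation they obtained the range $q>5+\gamma$. They also suggested that their estimate could be used for existence. Lemma \ref{l.barrier} is an estimate of their type and, like theirs, separates slow from fast collision partners. What is new there is the exact Boltzmann threshold, including the endpoint.

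\subsubsection{Regularity and lower bounds}
The conditional regularity theory of Imbert and Silvestre \cite{IS,ISs} rests on De Giorgi and Schauder estimates and assumes a mass lower bound. The lower bounds of \cite{HSTl} start from positivity on a ball, as do the recent ones of \cite{GH} for the Landau--Fermi--Dirac equation. The last step of our positivity proof follows the transport-and-spread scheme of \cite{HSTl}, with a geometric observation familiar from \cite{PW}.

\subsection{Difficulties and proof ideas}
Two obstacles prevent us from following \cite{HST}. For measurable data, there is no region in which the equation is known to be elliptic. Also, the change of variables that gives uniform ellipticity at large velocities requires $q>3+2s$.

We therefore do not use De Giorgi estimates. The coefficients of $Q(f,\cdot)$ are velocity averages, so they have some integral regularity at every scale, whether or not the equation is elliptic. The lines through a point $(t_0,x_0)$ fill a cone of aperture about one, whereas kinetic cylinders are much thinner. Consequently, along \emph{most} lines through \emph{any} point, the coefficients are nearly independent of $x$ in the relevant cylinder. Freezing them gives a Littlewood--Paley estimate that is pointwise in $(t,x)$, integrated in $v$, and polynomial in the ellipticity constants. This yields regularity, and an induction on scales turns it into a lower bound near almost every point of positive mass.

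Freezing coefficients on a short time interval to gain Besov regularity is an idea we take from \cite{DF}. Littlewood--Paley estimates along characteristics, with a Poisson representation of the frozen flow, appear in \cite{HWZ} for H\"older coefficients.

The exponent $5+\gamma$ comes from collisions with a background at rest, for which $|v|^{-5-\gamma}$ is stationary. Theorem \ref{t.non} is proved by sending a heavier tail through vacuum into a half-space of slow gas.

\subsection{Open problems}
We prove nothing about uniqueness, for which see \cite{HST,LLX,DS}. We also do not determine the optimal exponent when $\gamma>1$.

\subsection{Notation and outline}
We write $y=(t,x)$ and $\cO=(0,T)\times\R^3$, and denote balls of $\R^4$ by $D_\ell(y)$. Implied constants may depend on $\gamma$, $s$, $b$, $q$ and a bound $N$ for $\|f\|_{L^\infty_q}$. We choose a Borel representative of $f$ with $0\le f\le N\br v^{-q}$ everywhere. The symbol $O(\rho^\infty)$ means $O(\rho^j)$ for every $j$.

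Section \ref{s.prelim} contains preliminaries. Sections \ref{s.reg} and \ref{s.lower} prove Theorem \ref{t.reg}, Section \ref{s.exist} proves Theorem \ref{t.main}, and Section \ref{s.non} proves Theorem \ref{t.non}.

\section{Preliminaries}\label{s.prelim}

From now on, $q>q_0$.

\subsection{Weak and Carleman representations}
Let $z=v-v_*$ and $\sigma=\cos\theta\,z/|z|+\sin\theta\,\omega$, where $\omega$ is a unit vector in $z^\perp$. Set
\[
\cs=\cos\tfrac\theta2,\qquad \sn=\sin\tfrac\theta2,\qquad \dd\nu=b(\cos\theta)\sin\theta\dd\theta\dd\omega .
\]
We always integrate in $\omega$ first. The jump $w=v'-v$ equals $-\sn^2z+\sn\cs|z|\omega$.

The vectors $h=v'-v$ and $k=v_*'-v$ are orthogonal, with lengths $\sn|z|$ and $\cs|z|$, and $\dd\sigma\dd v_*=4|h+k|^{-1}\delta(h\cdot k)\dd h\dd k$. For a cutoff kernel $\Phi(|z|)b$, the two orders of integration give Carleman's formulas for the gain term (see \cite{V}):
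\begin{equation}\label{e.gain}
\begin{split}
Q^+(f,g)(v)&=\int f(v-z)\int \cs^{-3}\Phi(|z|/\cs)\,g\big(v+\tfrac\sn\cs|z|\omega\big)\dd\nu\dd z\\
&=\int g(v-z)\int \sn^{-3}\Phi(|z|/\sn)\,f\big(v+\tfrac\cs\sn|z|\omega\big)\dd\nu\dd z .
\end{split}
\end{equation}
Define
\[
\cA_z\varphi(v)=|z|^\gamma\!\int[\varphi(v+w)-\varphi(v)]\dd\nu,\qquad
\cB_zg(v)=|z|^\gamma\!\int\big[\cs^{-3-\gamma}g\big(v+\tfrac\sn\cs|z|\omega\big)-g(v)\big]\dd\nu .
\]
The weak and pointwise forms of the collision operator are
\begin{equation}\label{e.forms}
\br{Q(f,g),\varphi}=\iint f(v-z)g(v)\cA_z\varphi(v)\dd v\dd z,\qquad Q(f,g)(v)=\int f(v-z)\cB_zg(v)\dd z .
\end{equation}

\begin{lemma}\label{l.AB}
For any translation invariant norm $X$ and any $r>0$,
\[
\|\cA_z\varphi\|_X+\|\cB_z\varphi\|_X\lesssim|z|^\gamma(1+|z|/r)^{2s}\max_{j\le2}r^j\|\nabla_v^j\varphi\|_X .
\]
The same holds if the range of $\theta$ is restricted. For $X=L^\infty$, the bound at $v$ uses derivatives only in $B_r(v)$. When $r=1$, the $C^2$ norm on that ball may be replaced by the $C^a$ norm, for any $a>2s$.
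\end{lemma}

\begin{proof}
The angles $\theta>r/|z|$ have $\nu$-measure $O((|z|/r)^{2s})$. For the other angles use Taylor's formula. The jumps have length at most $\theta|z|$, their means in $\omega$ are $O(\theta^2|z|)$, and $\cs^{-3-\gamma}=1+O(\theta^2)$.
\end{proof}

Since $\br v^{-q}\br{v-z}^{-q}\lesssim\br z^{-q}$ and $|z|^\gamma\br z^{2s-q}$ is integrable,
\begin{equation}\label{e.W21}
|\br{Q(f,g),\varphi}|\lesssim\|f\|_{L^\infty_q}\|g\|_{L^\infty_q}\|\varphi\|_{W^{2,1}} .
\end{equation}
Removing an angular cutoff shows that the two forms in \eqref{e.forms} agree on any open set where $g\in C^a$ with $a>2s$.

A \emph{weak solution} is a function $0\le f\in L^\infty_q((0,T)\times\R^6)$ such that
\begin{equation}\label{e.weak}
\iint\fin\varphi(0)\dd x\dd v+\int_{\cO}\Big(\int f\,\cT\varphi\dd v+\br{Q(f,f),\varphi}\Big)\dd y=0
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\R^6)$. By \eqref{e.W21}, we may regard $t\mapsto f(t)$ as weak-$*$ continuous, and we may use test functions that are Lipschitz in $t$ and Schwartz in $(x,v)$.

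\subsection{Velocity averaging}
We use the following theorem of DiPerna and Lions \cite{DL}: for $\psi\in C_c^\infty(\R^3)$ and an integer $n\ge0$,
\begin{equation}\label{e.DL}
\Big\|\int F\psi\dd v\Big\|_{H^{1/(2n+2)}(\R^4)}\le C_{\psi,n}\big(\|F\|_{L^2(\R^7)}+\|\cT F\|_{L^2(\R^4;H^{-n}_v)}\big).
\end{equation}
For functions of $v$, let $\|g\|_*$ be the supremum of $\int g\psi$ over all $\psi$ with $|\nabla^j\psi|\le\br v^{-6}$ for $j\le6$.

\begin{lemma}\label{l.avg}
If $f$ is a weak solution, $D_{3\ell}(y_0)\subset\cO$, $h\in\R^4$, and $|h|\le\ell\le1$, then
\[
\fint_{D_\ell(y_0)}\|f(y+h)-f(y)\|_*\dd y\lesssim(|h|/\ell)^{1/6}.
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty((-1,1)^3)$ with $\sum_{j\in\mathbb Z^3}\zeta(v-j)^2=1$, and set $\psi_{j,n}=\zeta(v-j)e^{in\cdot v}$. Expanding $\zeta(v-j)\psi$ in a Fourier series gives
\[
\|g\|_*\lesssim\sum_{j,n\in\mathbb Z^3}\br j^{-6}\br n^{-6}\Big|\int g\psi_{j,n}\Big| .
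\]
Let $F=\chi(y)f(y_0+\ell y,v)\psi_{j,n}(v)$, where $\chi\in C_c^\infty(D_3)$ equals $1$ on $D_2$. By \eqref{e.W21}, $\|\cT F\|_{L^2H^{-2}}\lesssim\br j+\br n^2$, uniformly in $\ell$. Apply \eqref{e.DL} after the Galilean change of variables that moves $j$ to $0$. This gives $\|\int F\dd v\|_{H^{1/6}}\lesssim\br j^{7/6}\br n^2$, and the resulting series converges.
\end{proof}

\begin{lemma}\label{l.compact}
Let $f_n$ be weak solutions for the kernels $\Phi_n(|z|)b\,1_{\theta\ge\theta_n}$, where $0\le\theta_n\to0$, $0\le\Phi_n(r)\le r^\gamma$, and $\Phi_n(r)\to r^\gamma$. If the $f_n$ are bounded in $L^\infty_q$ and their data converge weak-$*$ to $\fin$, then a subsequence converges weak-$*$ to a weak solution with datum $\fin$.
\end{lemma}

\begin{proof}
Estimate \eqref{e.W21} is uniform in $n$, so \eqref{e.DL} makes velocity averages compact in $L^2_{\rm loc}$. Along a subsequence, $f_n(y)\rightharpoonup f(y)$ weak-$*$ in $L^\infty_q(\R^3)$ for a.e.\ $y$. The products $f_n(y,v)f_n(y,v_*)$ then converge weak-$*$ too. By Lemma \ref{l.AB}, the corresponding functions $\br v^{-q}\br{v_*}^{-q}\cA^n_{v-v_*}\varphi(v)$ converge in $L^1(\R^6)$. Dominated convergence in $y$ gives \eqref{e.weak}.
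\end{proof}

\subsection{Kinetic H\"older spaces}\label{s.spaces}
Give $t,x,v$ the degrees $2s,1+2s,1$. As in \cite{ISs}, $f\in C^\beta_\ell$ means that at each point $(t_0,x_0,v_0)$, the function $f$ differs from a polynomial of degree less than $\beta$ by $O(d^\beta)$, uniformly, where
\[
d=|t-t_0|^{\frac1{2s}}+|x-x_0-(t-t_0)v_0|^{\frac1{1+2s}}+|v-v_0| .
\]

Fix a real, even Schwartz function $\Theta$ on $\R^6$ whose Fourier transform has compact support and equals $1$ near $0$. Let $S_\rho$ be convolution in $(x,v)$ with $\rho^{-6-6s}\Theta(x/\rho^{1+2s},v/\rho)$, and let $\Delta_\rho=S_{\rho/2}-S_\rho$. If $f$ is a weak solution and $\rho\le1$, then $S_\rho f$ is locally Lipschitz in $(t,x,v)$, with constant $O(\br v\rho^{-3})$.

For $\beta>0$, the norm
\[
\|u\|_{\cC^\beta}=\|u\|_{L^\infty}+\sup_{\rho\le1}\rho^{-\beta}\|\Delta_\rho u\|_{L^\infty}
\]
defines the anisotropic H\"older--Zygmund space on $\R^6$, of order $\beta$ in $v$ and $\beta/(1+2s)$ in $x$ (see \cite[Chapter 5]{Tr}). It is an algebra, and $\|u-S_\rho u\|_{L^\infty}\lesssim\rho^\beta\|u\|_{\cC^\beta}$.

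For open $\Omega\subset\cO$ and $p\in\R$, we write $f\in\cC^\beta_p(\Omega)$ if, for every $\zeta\in C_c^\infty(\Omega\times\R^3)$,
\[
\sup_t\|\zeta(t,x,v-v_0)f(t)\|_{\cC^\beta}\le C_\zeta\br{v_0}^{-p}\qquad\text{for all }v_0 .
\]
Suppose that $f\in L^\infty_p\cap L^\infty$. By Bernstein's inequality and the rapid decay of $\Theta$, this condition is equivalent to $|\Delta_\rho f|\lesssim\rho^\beta\br v^{-p}$ on $K\times\R^3$ for each compact $K\subset\Omega$. In particular, for $p,P\geq0$,
\begin{equation}\label{e.interp}
L^\infty_p\cap\cC^\beta_{-P}(\Omega)\subset\cC^{\vartheta\beta}_{(1-\vartheta)p-\vartheta P}(\Omega),\qquad0<\vartheta<1 .
\end{equation}

\section{Regularity estimates away from vacuum}\label{s.reg}

In this section and the next, $f$ is a weak solution.

\subsection{Freezing the coefficients along a line}
Given parameters $M\ge3$ and $\eps\in(0,s)$, and a small scale $\rho$, put
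\[
\lambda=\rho^{-\eps},\qquad\Lambda=\lambda^M,\qquad V=\lambda^{1/12},\qquad\tau=\lambda\rho^{2s}.
\]
We always take $\eps$ small compared with $1/M$. Implied constants, and the required smallness of $\rho$, may depend on $M$ and $\eps$. The exponents $c_0,C_0,C$ in powers of $\Lambda$ depend only on $\gamma,s,q$.

Fix $y_0=(t_0,x_0)\in\cO$ with $t_0>\tau$. For $v_0\in\R^3$, let $I=[t_0-\tau,t_0]$ and $x_t=x_0+(t-t_0)v_0$. We call $v_0$ \emph{good} if $|v_0|\le V$ and
\begin{equation}\label{e.good}
\int_{B_V}f(t,x_t,v)\dd v\ge\frac1V
\end{equation}
for $t$ in a subset of $I$ of measure at least $\tau/4$. With $C_0$ a large constant fixed in the next proof, define
\begin{gather*}
W_t=\{|x-x_t|\le\Lambda^{C_0}\rho^{1+2s},\ |v-v_0|\le\Lambda^{C_0}\rho\},\\
\osc(v_0)=\fint_I\fint_{|h|\le\Lambda^{C_0}\rho^{1+2s}}\|f(t,x_t+h)-f(t,x_t)\|_*\dd h\dd t .
\end{gather*}

\begin{lemma}\label{l.freeze}
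Let $v_0$ be good and $\rho$ small. There are a function $\varphi$ on $I\times\R^6$ and convolution operators $\cL_t$ in $v$ for which
\[
E(g):=\int_I\int_{\R^3}\Big(\br{Q(f,g),\varphi}-\int g\,\cL_t\varphi\dd v\Big)\dd x\dd t
\]
has the following properties.
\begin{enumerate}
\item[(i)] $\Delta_\rho f(y_0,v_0)=E(f)+O(\rho^\infty)$.
\item[(ii)] $\|\varphi(t)\|_{L^1}\lesssim1$, and $S_R\varphi(t)=0$ for $R\ge\lambda^2\rho$. Outside $W_t$, the functions $\cL_t\varphi$ and $\nabla_v^j\varphi$, $j\le2$, are $O(\rho^\infty)$ in $L^1$.
\item[(iii)] $|E(g)|\lesssim\|g\|_{L^\infty_q(I\times\R^6)}\big(\lambda^3\Lambda^{-c_0}+\Lambda^C(\rho+\osc(v_0))\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Truncation.} Let $0\le\chi\le1$ be a standard smooth cutoff, equal to $1$ for $\Lambda^{-1}\le|z|\le\Lambda$ and supported in $(2\Lambda)^{-1}\le|z|\le2\Lambda$. Set
\[
\cA^\flat_z\varphi(v)=\chi(z)|z|^\gamma\int_{\rho/\Lambda\le\theta\le\rho\Lambda}[\varphi(v+w)-\varphi(v)]\dd\nu,\qquad\cA_z^\sharp=\cA_z-\cA_z^\flat .
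\]
With $c_0=\frac12\min\{3+\gamma,\,q-q_0,\,2s,\,2-2s\}$, we have
\begin{equation}\label{e.sharp}
\int\br z^{-q}\|\cA_z^\sharp\varphi\|_{L^1}\dd z\lesssim\Lambda^{-c_0}\rho^{-2s}\max_{j\le2}\rho^j\|\nabla_v^j\varphi\|_{L^1}.
\end{equation}
Where $\chi\ne1$, this follows from Lemma \ref{l.AB}. Where $\chi\neq0$, the angles $\theta>\rho\Lambda$ give a factor $|z|^\gamma(\rho\Lambda)^{-2s}$. By Taylor's formula, the angles $\theta<\rho/\Lambda$ give $|z|^\gamma\br z^{2s}\rho^{-2s}(\br z/\Lambda)^{2-2s}$. Both contributions obey \eqref{e.sharp}.

\emph{Step 2: The frozen dual problem.} Define
\[
\cL_t\varphi(v)=\int f(t,x_t,v_0-z)\cA_z^\flat\varphi(v)\dd z=:\int[\varphi(v+w)-\varphi(v)]\,\pi_t(\mathrm dw).
\]
The measure $\pi_t$ is nonnegative, is supported in $|w|\le\Lambda^2\rho$, and has mass $O(\Lambda^C\rho^{-2s})$. Let $\varphi_0$ be the kernel of $\Delta_\rho$ centered at $(x_0,v_0)$. Solve $\cT\varphi+\cL_t\varphi=0$ backward from $\varphi(t_0)=\varphi_0$. Then
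\[
\varphi(t,x,v)=\mathbb E\,\varphi_0\Big(x+(t_0-t)v+\sum_i(t_0-t_i)w_i,\ v+\sum_iw_i\Big),
\]
where $(t_i,w_i)$ is a Poisson process on $(t,t_0)\times\R^3$ with intensity $\dd t'\,\pi_{t'}(\mathrm dw)$. Hence
\begin{equation}\label{e.phi}
\|\nabla_v^j\varphi\|_{L^1}+\rho^{6+6s}\|\nabla_v^j\varphi\|_{L^\infty}\le C_j(\lambda/\rho)^j .
\end{equation}
The number of jumps has mean $O(\Lambda^C)$, so it exceeds $\Lambda^{C+1}$ with probability $O(\rho^\infty)$. As $\varphi_0$ decays rapidly at its own scale, this proves the localization in (ii) for large $C_0$. The functions $\cA_z^\flat\varphi$ are localized in the same way.

Write $\varphi_0=\int\hat\varphi_0e^{i(k\cdot x+\xi\cdot v)}\dd k\dd\xi$, and set $\xi_t=\xi+(t_0-t)k$ and $a(t,\xi)=\int(1-e^{i\xi\cdot w})\pi_t(\mathrm dw)$. Then
\begin{equation}\label{e.fourier}
\varphi(t,x,v)=\int\hat\varphi_0(k,\xi)\,e^{i(k\cdot x+\xi_t\cdot v)}\exp\Big(-\int_t^{t_0}a(t',\xi_{t'})\dd t'\Big)\dd k\dd\xi .
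\end{equation}
On $\supp\hat\varphi_0$ we have $\rho^{1+2s}|k|+\rho|\xi|\approx1$, and therefore $\lambda\rho^{1+2s}|k|+\rho|\xi_t|\gtrsim1$. This completes (ii).

\emph{Step 3: Damping.} Fix $(k,\xi)\in\supp\hat\varphi_0$. The function $\xi_t$ is affine, and $1/\rho\lesssim\max_I|\xi_t|\lesssim\lambda/\rho$. Thus $|\xi_t|\gtrsim1/\rho$ outside a set of times of measure $\tau/8$. Consider a time at which this bound and \eqref{e.good} both hold.

Since $f\le N$, at least $1/(2V)$ of the mass in $B_V$ lies at distance $\gtrsim1/V$ from the line $v_0+\R\xi_t$. For $v_*$ in this part, $z=v_0-v_*$ satisfies
\[
\chi(z)=1,\qquad|z|^\gamma\gtrsim V^{-3},\qquad(V\rho)^{-1}\lesssim|z\times\xi_t|\lesssim V\lambda/\rho .
\]
The mean of $e^{i\xi_t\cdot w}$ in $\omega$ has modulus $|J_0(\frac12|z\times\xi_t|\sin\theta)|$, with $J_0$ the Bessel function. This is at most $1-c$ when $\theta|z\times\xi_t|\in[1,2]$. Those angles lie in $[\rho/\Lambda,\rho\Lambda]$ and have $\nu$-measure $\approx|z\times\xi_t|^{2s}$. We obtain $\operatorname{Re}a(t,\xi_t)\gtrsim V^{-6}\rho^{-2s}$ on a set of times of measure $\tau/8$.

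Since $\operatorname{Re}a\ge0$ always, $\int_I\operatorname{Re}a(t,\xi_t)\dd t\gtrsim\lambda^{1/2}$. By \eqref{e.fourier} and the localization, $\|\varphi(t_0-\tau)\|_{L^1}=O(\rho^\infty)$. Testing the equation with $\varphi$ on $I$ gives (i).

\emph{Step 4: The error.} By \eqref{e.forms},
\[
E(g)=\int g(t,x,v)\Big\{f(t,x,v-z)\cA_z^\sharp\varphi+\big[f(t,x,v-z)-f(t,x_t,v_0-z)\big]\cA_z^\flat\varphi\Big\}\dd z\dd v\dd x\dd t .
\]
By \eqref{e.sharp} and \eqref{e.phi}, the first term is $O(\lambda^3\Lambda^{-c_0}\|g\|_{L^\infty_q})$. In the second, we may restrict $(x,v)$ to $W_t$.

For fixed $(t,x,v)$, the function $z\mapsto\cA_z^\flat\varphi(t,x,v)$ is supported in $B_{2\Lambda}$ and has $C^6$ norm $O(\Lambda^C\rho^{-6-8s})$. To see this, use a local smooth frame of $z^\perp$. Each $z$-derivative of $w$ is $O(\Lambda^C\rho)$, which compensates for the factor $\lambda/\rho$ in \eqref{e.phi}. The $z$-integral is therefore bounded by a constant times
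\[
\Lambda^C\rho^{-6-8s}\big(\|f(t,x)-f(t,x_t)\|_*+|v-v_0|\big).
\]
Since $\tau|W_t|\lesssim\Lambda^C\rho^{6+8s}$, integration gives (iii).
\end{proof}

The oscillation is small on average over $v_0$, with no further hypothesis on $f$.

\begin{corollary}\label{c.L1}
There are $M$ and $\eps$, depending only on $\gamma,s,q$, such that for $y_0$ in a compact subset of $\cO$ and all small $\rho$,
\[
\int_{\{v_0\text{ good}\}}|\Delta_\rho f(y_0,v_0)|\dd v_0\lesssim\rho^\eps .
\]
\end{corollary}

\begin{proof}
Let $\delta=\rho^{1/24}$. The times with $t_0-t\le\delta\tau$ contribute $O(V^3\delta)$ to $\int_{B_V}\osc(v_0)\dd v_0$. For the other times, change variables from $v_0$ to $x_t$, so that $\dd v_0\le(\delta\tau)^{-3}\dd x_t$, and apply Lemma \ref{l.avg} with $\ell=2V\tau$. This yields
\[
\int_{B_V}\osc(v_0)\dd v_0\lesssim V^3\delta+\delta^{-3}V^4(\Lambda^{C_0}\rho)^{1/6}\lesssim\Lambda^C\rho^{1/24}.
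\]
By Lemma \ref{l.freeze}, the integral in the statement is $O(V^3\lambda^3\Lambda^{-c_0}+\Lambda^C\rho^{1/24})$. Choose $M$ with $Mc_0\ge5$, and then choose $\eps$ small.
\end{proof}

\subsection{The bootstrap}

\begin{proposition}\label{p.reg}
Suppose that $\int_{B_L}f\dd v\ge1/L$ a.e.\ in an open set $\Omega\subset\cO$. Then $f$ is classical in $\Omega\times\R^3$ and has there the regularity stated in Theorem \ref{t.reg}. The estimates on compact sets depend on $f$ only through $L$, $\Omega$ and the relevant weighted $L^\infty$ norm.
\end{proposition}

\begin{proof}
All estimates below are locally uniform in $\Omega$. Fix $p=(q+q_0)/2$.

\emph{Step 1: H\"older continuity.} For small $\rho$, almost every $v_0\in B_V$ is good, by Fubini's theorem. Corollary \ref{c.L1} shows that $S_{2^{-j}}f(y)$ converges in $L^1_{\rm loc}(\R^3)$, locally uniformly in $y$. We may thus take $y\mapsto f(y)\in L^1_{\rm loc}$ to be continuous. Moreover, $\|\Delta_\rho f(y)\|_*\lesssim\rho^\eps+V^{-3}$, so $\|f(y)-S_\rho f(y)\|_*\lesssim\rho^{\eps/4}$. Together with the Lipschitz bound on $S_\rho f$, this gives
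\[
\|f(t,x+h)-f(t,x)\|_*\lesssim|h|^{c_1}
\]
for some $c_1=c_1(\gamma,s,q)\in(0,1)$.

Consequently, for any new choice of $M$ and $\eps$, \emph{every} $v_0\in B_V$ is good when $\rho$ is small, and
\begin{equation}\label{e.Eg}
|E(g)|\lesssim\|g\|_{L^\infty_q}\big(\lambda^3\Lambda^{-c_0}+\Lambda^C\rho^{c_1}\big).
\end{equation}
Take $g=f$, $M$ large and $\eps$ small. Then $|\Delta_\rho f(y_0,v_0)|\lesssim\rho^\eps$ for $|v_0|\le V$. For the other $v_0$ we have $1\le\rho^\eps\br{v_0}^{12}$. Thus $f\in\cC^\eps_{-12}(\Omega)$. By \eqref{e.interp}, $f\in\cC^{\alpha_0}_p(\Omega)$ for some $\alpha_0=\alpha_0(\gamma,s,q)>0$.

\emph{Step 2: A gain of almost $2s$ derivatives.} We claim that, for any $\alpha>0$,
\begin{equation}\label{e.gain2s}
f\in\cC^\alpha_p(\Omega),\quad 0<\beta<\alpha+2s\quad\Longrightarrow\quad f\in\cC^\beta_{-P}(\Omega)\ \text{ for some }P=P(\alpha,\beta,\gamma,s,q).
\end{equation}
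Fix $\eta>0$, and suppose that $f\in\cC^\beta_{-P}(\Omega)$ with $P\ge0$ and $\alpha\le\beta\le\alpha+2s-\eta$. It suffices to increase $\beta$ by an amount that depends only on $\alpha,\eta,\gamma,s,q$, at the cost of increasing $P$.

Let $|v_0|\le V$. Choose cutoffs $\zeta_1,\zeta$ in $(x,v)$, of small fixed size, with $\zeta_1=1$ near $(x_0,v_0)$ and $\zeta=1$ near $\supp\zeta_1$. Let $R=\lambda^{M_1}\rho$ with $M_1\ge2$, and split $f=g+\bar g$, where
\[
g=(1-S_R)(\zeta f),\qquad\bar g=S_R(\zeta f)+(1-\zeta)f .
\]
Then $\|g\|_{L^\infty_q}\lesssim\br{v_0}^{P+q}R^\beta$, so \eqref{e.Eg} controls $E(g)$.

By Lemma \ref{l.freeze}(ii), $\iint\bar g\,\cL_t\varphi=O(\rho^\infty)$. By the same statement and \eqref{e.W21},
\[
E(\bar g)=\int_I\iint H\varphi+O(\rho^\infty),\qquad H=\zeta_1^2Q(f,\bar g)=\int\big[\zeta_1f(t,x,v-z)\big]\big[\zeta_1\cB_z\bar g\big]\dd z .
\]
The first bracket has $\cC^\alpha$ norm $O(\br{v_0}^p\br z^{-p})$. For the second, write $S_R(\zeta f)$ as a smooth low-frequency part plus dyadic pieces $\Delta_r(\zeta f)$ with $r\ge R$. Bernstein's inequality gives $r^j\|\nabla_v^j\Delta_r(\zeta f)\|_{\cC^\alpha}\lesssim\br{v_0}^Pr^{\beta-\alpha}$. Summing Lemma \ref{l.AB} over $r$, we get
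\[
\|\cB_zS_R(\zeta f)\|_{\cC^\alpha}\lesssim|z|^\gamma\br z^{2s}\br{v_0}^PR^{\beta-\alpha-2s}.
\]
Only jumps of length $\gtrsim1$ contribute to $\zeta_1\cB_z((1-\zeta)f)$. This term is thus a superposition of localized $v$-translates of $(1-\zeta)f$, and its $\cC^\alpha$ norm is $O(|z|^\gamma\br z^{2s})$. Since $p>q_0$ and $\cC^\alpha$ is an algebra,
\[
\|H\|_{\cC^\alpha}\lesssim\br{v_0}^{P+q}R^{\beta-\alpha-2s}.
\]
Because $S_{\lambda^2\rho}\varphi=0$, we have $|\iint H\varphi|\lesssim(\lambda^2\rho)^\alpha\|H\|_{\cC^\alpha}$. Altogether,
\[
|\Delta_\rho f(y_0,v_0)|\lesssim\br{v_0}^{P+q}\rho^\beta\Big[\lambda^{1+2\alpha-M_1\eta}+\lambda^{M_1(\alpha+2s)}\big(\lambda^3\Lambda^{-c_0}+\Lambda^C\rho^{c_1}\big)\Big]+O(\rho^\infty).
\]
Choose $M_1$ large, then $M$ large, then $\eps$ small, so that the bracket is $O(\rho^\eps)$. The velocities $|v_0|>V$ are absorbed into the weight as in Step 1. Hence $f\in\cC^{\beta+\eps}_{-P'}(\Omega)$ for some $P'$, and \eqref{e.gain2s} follows.

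\emph{Step 3: The solution is classical.} Apply \eqref{e.gain2s} with $\alpha=\alpha_0$ and $\beta$ slightly larger than $2s$. Comparing $f$ with $S_\rho f$ shows that $f$ is also locally H\"older continuous in $t$, with a constant polynomial in $v$. By interpolation, the map $(y,h)\mapsto f(y,\cdot+h)$ is locally H\"older continuous with values in $L^\infty_p\cap C^a_{\rm loc}$, for any $a\in(2s,\beta)$.

Lemma \ref{l.AB} and \eqref{e.forms} now show that $Q(f,f)$ is locally H\"older continuous, with an exponent depending only on $\gamma,s,q$. Therefore \eqref{e.B} holds classically along characteristics:
\[
f(t,x,v)=f(t_0,x-(t-t_0)v,v)+\int_{t_0}^tQ(f,f)(t',x-(t-t')v,v)\dd t' .
\]
It follows that, for some $\alpha>0$, $f$ differs by $O(d^{2s+\alpha})$ from the polynomial
\[
f(y_0,v_0)+(t-t_0)Q(f,f)(y_0,v_0)+1_{2s\ge1}\nabla_vf(y_0,v_0)\cdot(v-v_0).
\]
This is the $C^{2s+\alpha}_\ell$ estimate.

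\emph{Step 4: Higher regularity.} Keep $q$ and $p$ fixed. If $f$ has enough additional decay, \eqref{e.gain2s} and \eqref{e.interp} take us from $\cC^\alpha_p$ to $\cC^{\alpha+s}_p$. Finitely many such steps and a last interpolation bound any prescribed $(x,v)$-derivatives with any prescribed weight.

For time derivatives, differentiate \eqref{e.B} repeatedly, using the Leibniz rule for $Q$. Each application of $Q$ costs two $v$-derivatives and a fixed number of moments. Indeed, in the pointwise form \eqref{e.forms}, either $|v-z|\ge|v|/2$, or the plane $v+z^\perp$ lies outside $B_{|v|/2}$.
\end{proof}

\section{Lower bounds for weak solutions}\label{s.lower}

Let $\cR\subset\cO$ be the union of all open sets $\Omega$ to which Proposition \ref{p.reg} applies for some $L$. We must show that $\cR=\cO$.

\subsection{A criterion for positive mass}
Take $\eps$ from Corollary \ref{c.L1} and write $\tau(\rho)=\rho^{2s-\eps}$. Fix $0\le\psi\in C_c^\infty(\R^3)$ and $\mu>0$, and set
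\[
m=\int f\psi\dd v,\qquad m_\rho=\int(S_\rho f)\psi\dd v,\qquad\mathfrak d(y,\ell)=\fint_{D_\ell(y)}1_{\{m<\mu\}} .
\]
Constants may now depend on $\psi$, $\mu$ and a compact set $K\subset\cO$ containing the points considered. For small $\rho$, the inequality $m\ge\mu$ implies \eqref{e.good}. Corollary \ref{c.L1} and Chebyshev's inequality therefore give
\begin{equation}\label{e.step}
|m_{\rho/2}(y)-m_\rho(y)|\lesssim\rho^\eps+e_\rho(y),\qquad e_\rho(y):=\int\psi(v)\fint_{\tau(\rho)/2}^{\tau(\rho)}1_{\{m<\mu\}}\big(y-r(1,v)\big)\dd r\dd v .
\end{equation}
A change of variables shows that $e_\rho(y)\lesssim\mathfrak d(y,A_0\tau(\rho))$, where $A_0\ge1$ depends on $\supp\psi$.

Moving the $v$-convolution onto $\psi$ and using Lemma \ref{l.avg} for the $x$-convolution, we also have
\begin{equation}\label{e.mrho}
\fint_{D_\ell(y)}|m-m_\rho|\lesssim\rho+(\rho^{1+2s}/\ell)^{1/6}
\end{equation}
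for small $\ell$. In particular,
\begin{equation}\label{e.dens}
\ell\ge\rho^{2s}\ \text{ and }\ m_\rho\ge2\mu\text{ on }D_\ell(y)\quad\Longrightarrow\quad\mathfrak d(y,\ell)\lesssim\rho^{1/6}.
\end{equation}

\begin{lemma}\label{l.crit}
There is $\rho_*=\rho_*(\psi,\mu,N,K)>0$ with the following property. Suppose that $\rho_0\le\rho_*$, that $m_{\rho_0}\ge3\mu$ on $D_{2d}(y_*)\subset K$, and that $\mathfrak d(y_*,\ell)\le\ell^{1/13}$ whenever $d\le\ell\le\rho_0^s$. Then $m\ge2\mu$ a.e.\ in $D_d(y_*)$.
\end{lemma}

\begin{proof}
Let $\rho_j=2^{-j}\rho_0$, $\tau_j=\tau(\rho_j)$, $A=A_0/(1-2^{\eps-2s})$, and $d_j=d+\min\{d,A\tau_j\}$. We prove by induction that, for suitable $c,C>0$,
\[
m_{\rho_j}\ge3\mu-C\sum_{i<j}\rho_i^c\ge2\mu\qquad\text{on }D_{d_j}(y_*).
\]
The second inequality holds if $\rho_*$ is small. Let $y\in D_{d_{j+1}}(y_*)$.

If $A\tau_j>d$, then $D_{A_0\tau_j}(y)\subset D_{3A\tau_j}(y_*)$ and $d\le3A\tau_j\le\rho_0^s$. The hypothesis gives $e_{\rho_j}(y)\lesssim\tau_j^{1/13}$.

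If $A\tau_j\le d$, then $d_j-d_{j+1}=A_0\tau_j$, so $D_{A_0\tau_j}(y)\subset D_{d_j}(y_*)$. The inductive hypothesis and \eqref{e.dens} give $e_{\rho_j}(y)\lesssim\rho_j^{1/6}$.

In both cases \eqref{e.step} completes the induction. Finally, $m_{\rho_j}\to m$ in $L^1_{\rm loc}$.
\end{proof}

Since $m_{\rho_0}$ is continuous and $\rho_*$ does not depend on $d$, we conclude:
\begin{equation}\label{e.crit}
\limsup_{\rho\to0}m_\rho(y_*)>3\mu\ \text{ and }\ \mathfrak d(y_*,\ell)\le\ell^{1/13}\text{ for all small }\ell\quad\Longrightarrow\quad y_*\in\cR .
\end{equation}

\begin{lemma}\label{l.ae}
Almost every point at which $m>0$ belongs to $\cR$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.avg} and \eqref{e.mrho}, the sum over large $j$ of
\[
2^{j/7}\fint_{D_{2^{-j}}(y)}|m-m(y)|+|m_{2^{-j}}(y)-m(y)|
\]
is locally integrable in $y$. At any point where it is finite and $m(y)>0$, apply \eqref{e.crit} with $\mu=m(y)/4$.
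\end{proof}

\begin{lemma}\label{l.cone}
Let $\supp\psi\subset B_a(v_1)$ and $y_*\in\cO$. If $m\ge5\mu$ a.e.\ in the backward cone
\[
\Gamma=\{y_*-r(1,v):0<r<r_0,\ |v-v_1|<2a\}\subset\cO,
\]
then $y_*\in\cR$.
\end{lemma}

\begin{proof}
For $y\in\Gamma$ near $y_*$ and small $\rho$, convexity of $\Gamma$ gives $e_\rho(y)=0$. Summing \eqref{e.step} gives $m_\rho(y)\ge m(y)-C\rho^\eps$ for a.e.\ such $y$. By continuity, $m_\rho(y_*)\ge5\mu-C\rho^\eps$.

Fix $\rho_1$ so small that $m_{\rho_1}\ge4\mu$ near $y_*$ and the terms $\rho^\eps$ in \eqref{e.step}, summed over dyadic $\rho\le\rho_1$, contribute at most $\mu$. Let $\rho=2^{-j}\rho_1$ with $j$ large, and let $y\in D_{\rho^{2s}}(y_*)$. Since $\rho^{2s}/\tau(\rho)\to0$, we have $y-r(1,v)\in\Gamma$ for all $v\in B_a(v_1)$ and $\tau(\rho)/2\le r\le\tau(\rho_1)$. Thus $e_{\rho'}(y)=0$ for $\rho\le\rho'\le\rho_1$, and so $m_\rho(y)\ge3\mu$.

By \eqref{e.dens}, $\mathfrak d(y_*,\rho^{2s})\lesssim\rho^{1/6}$. Hence $\mathfrak d(y_*,\ell)\lesssim\ell^{1/12}$ for small $\ell$, and \eqref{e.crit} applies.
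\end{proof}

\subsection{Proof of Theorem \ref{t.reg}}

\emph{Step 1: $f>0$ on $\cR\times\R^3$.} Suppose that $f(y,v)=0$ with $y\in\cR$. This is a minimum, so $Q(f,f)=\cT f=0$ there. By \eqref{e.forms} and continuity, $f(y,v+h)f(y,v+k)=0$ whenever $h\perp k$.

Any point of $B_{\sqrt2r}(u)$ sees two points of $B_r(u)$ at a right angle. So if $f(y,\cdot)>0$ on $B_r(u)$, the same is true on $B_{\sqrt2r}(u)$. Since $f(y,\cdot)$ is continuous and nonzero, it has no zeros.

\emph{Step 2: If $y_1=(t_1,x_1)\in\cR$, then $(t_1,T)\times\R^3\subset\cR$.} Write a given later point as $y_2=y_1+(t_2-t_1)(1,v_1)$. For $y=(t,x)$ with $t\ge t_1$, define the closed cone
\[
\Gamma(y)=\{y-r(1,v):0\le r\le t-t_1,\ |v-v_1|\le2a\}.
\]
Choose $a$ so small that the base of $\Gamma(y_2)$ lies in $\cR$. If $y_2\notin\cR$, let $y_*$ be a point of $\Gamma(y_2)\setminus\cR$ with least time coordinate. Then $f$ is classical and positive over $\Gamma(y_*)\setminus\{y_*\}$.

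We compare $f$ on this set with
\[
g(t,v)=\eta e^{-A(t-t_1)}P_+,\qquad P=3a^2-|v-v_1|^2-a^2(t-t_1)/T,
\]
where $\eta>0$ is so small that $g<f$ over the base. At a first contact point we have $P>0$, and hence $|v-v_1|<2a$. The backward characteristic stays in the cone, so $\cT f\le\cT g$ there. Also $Q(f,f)\ge Q(f,g)$.

Let $r\in(0,1)$. In $\cB_zP_+(v)$, use $\cs^{-3-\gamma}P_+\ge P$ for jumps shorter than $r$, and drop the gain term for the others. The mean of $P(v+h)-P(v)$ over a circle centered at $h=0$ is $-|h|^2$. This gives
\[
Q(f,g)\ge-C_1\eta e^{-A(t-t_1)}\big(r^{2-2s}+r^{-2s}P\big),
\]
with $C_1$ depending on $N$, $a$ and $v_1$. On the other hand, $\cT g=-\eta e^{-A(t-t_1)}(a^2/T+AP)$. Choosing $r$ with $C_1r^{2-2s}<a^2/T$, and then $A=C_1r^{-2s}$, rules out contact.

Therefore $f\ge\eta e^{-AT}a^2$ on $(\Gamma(y_*)\setminus\{y_*\})\times B_a(v_1)$. Lemma \ref{l.cone} gives $y_*\in\cR$, a contradiction.

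\emph{Step 3: Conclusion.} Since $\fin\ne0$ and $f$ is weak-$*$ continuous in time, Lemma \ref{l.ae} provides points of $\cR$ at arbitrarily small times. Hence $\cR=\cO$, and Proposition \ref{p.reg} gives the regularity.

It remains to make the constants uniform. Fix $\psi\ne0$ and a compact set $K\subset\cO$. We claim that $\min_Km$ is bounded below over all solutions with $\|f\|_{L^\infty_q}\le N$ and $\int_{B_N\times B_N}\fin\ge1/N$. By Lemma \ref{l.compact}, any sequence $f_n$ of such solutions has a subsequence converging weak-$*$ to another such solution $f$. By equicontinuity, $S_\rho f_n\to S_\rho f$ locally uniformly for each $\rho$.

The limit is continuous and positive. So there are $\mu,d>0$ such that $m_{\rho_0}[f]\ge4\mu$ on the $2d$-neighborhood of $K$ for all small $\rho_0$. Fix such a $\rho_0\le\rho_*$ with $\rho_0^s<d$. The density hypothesis of Lemma \ref{l.crit} is then vacuous, and that lemma gives $m[f_n]\ge2\mu$ on $K$ for large $n$. This proves the claim, and Proposition \ref{p.reg} gives the uniform estimates. \qed

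\section{Existence of solutions}\label{s.exist}

Assume \eqref{e.q}. Let $\nu_n$ be the restriction of $\nu$ to $\theta\ge1/n$. Let $\Phi_n(r)=r^\gamma$ if $\gamma\le0$, and $\Phi_n(r)=\min\{r,n\}^\gamma$ if $\gamma>0$. In both cases,
\begin{equation}\label{e.Phi}
\Phi_n(r)\le r^\gamma,\qquad\Phi_n(r/c)\le c^{-\gamma}\Phi_n(r)\quad\text{for }0<c\le1 .
\end{equation}
Write the corresponding cutoff operator as $Q_n^+(f,g)-L_n[f]g$. Note that $\|L_n[f]\|_{L^\infty}\le C_n\|f\|_{L^\infty_q}$.

\subsection{Decay estimates}

\begin{lemma}\label{l.barrier}
Let $p\ge q$ and $g=N'\br v^{-p}$. If $0\le f\le\min\{N\br v^{-q},g\}$, then
\[
Q_n^+(f,f)\le(L_n[f]+CN)\,g,
\]
where $C$ depends on $p$ and $q$ but not on $n$, $N$ or $N'$.
\end{lemma}

\begin{proof}
For $|v|\le10$, bound $Q_n^+(f,f)$ by $Q_n^+(f,g)$ and use \eqref{e.gain}, \eqref{e.Phi} and Lemma \ref{l.AB} with $r=1$.

Now fix $|v|>10$. Let $f_1=f1_{B_{|v|/10}}$, $f_2=f-f_1$, and $g_2=g1_{\R^3\setminus B_{|v|/10}}$. Conservation of energy gives $Q_n^+(f_1,f_1)(v)=0$. So, at $v$,
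\[
Q_n^+(f,f)\le Q_n^+(f_2,g_2)+Q_n^+(f_1,g)+Q_n^+(g,f_1).
\]
Lemma \ref{l.AB} with $r=|v|/2$ gives
\[
Q_n^+(f_2,g_2)(v)-L_n[f_2]g(v)\lesssim g(v)\int f_2(v-z)|z|^\gamma\Big(1+\frac{|z|}{|v|}\Big)^{2s}\dd z\lesssim N|v|^{3+\gamma-q}g(v)\leq Ng(v).
\]

For the other two terms, let $|u|<|v|/10$, $z=v-u$, $\omega\perp z$ and $\varsigma>0$. Since $\omega\cdot v=\omega\cdot u$,
\[
\frac{\br{v+\varsigma|z|\omega}^2}{(1+\varsigma^2)\br v^2}=1+\frac{2\varsigma|z|\,\omega\cdot u}{(1+\varsigma^2)\br v^2}+\frac{\varsigma^2}{1+\varsigma^2}\Big(\frac{|z|^2}{\br v^2}-1\Big).
\]
The last two terms have total size at most $1/2$, and the first of them is odd in $\omega$. Taylor's formula yields
\[
\fint g(v+\varsigma|z|\omega)\dd\omega\le g(v)(1+\varsigma^2)^{-p/2}\Big(1+C\frac{\br u}{|v|}\min\{\varsigma^2,1\}\Big).
\]
Use this in the first line of \eqref{e.gain} with $\varsigma=\sn/\cs$, and in the second line with $\varsigma=\cs/\sn$. With $\kappa=p-3-\gamma>2s$ and \eqref{e.Phi}, we find
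\begin{multline*}
Q_n^+(f_1,g)(v)+Q_n^+(g,f_1)(v)-L_n[f_1]g(v)\\
\le g(v)\int f_1(u)\Phi_n(|v-u|)\Big[\int(\cs^\kappa+\sn^\kappa-1)\dd\nu_n+C\frac{\br u}{|v|}\Big]\dd u .
\end{multline*}

If $\gamma\le0$, the bracket is bounded and $\Phi_n(|v-u|)\lesssim\br u^\gamma$. The right side is $O(Ng(v))$ because $q>3+\gamma$.

If $\gamma>0$, then $\kappa\ge2$, so $\cs^\kappa+\sn^\kappa\le1$. The right side is at most $Cg(v)|v|^{\gamma-1}\int f\br u\dd u$. This is $O(Ng(v))$ because $\gamma\le1$ and $q>4$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}
If $\fin=0$, take $f=0$. Otherwise, Lemma \ref{l.barrier} with $f=g$ shows that $Q_n^+$ is a bounded bilinear map on $L^\infty_p$ for each $p\ge q$. For $\fin\in L^\infty_p$, Picard iteration along characteristics, with the loss term as an integrating factor, gives a unique nonnegative solution $f_n$ of the cutoff equation. It continues as long as $N_p(t):=\|f_n(t)\|_{L^\infty_p}$ stays bounded.

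On a compact interval of existence, let $k\ge\sup L_n[f_n]$. By Lemma \ref{l.barrier}, the function $u=\br v^pf_n$ satisfies
\[
\cT u\le L_n[f_n](N_p-u)+CN_qN_p\le k(N_p-u)+CN_qN_p .
\]
Integrating along characteristics, we get
\[
e^{kt}N_p(t)\le N_p(0)+\int_0^t(k+CN_q)e^{kt'}N_p\dd t' .
\]
Gr\"onwall's inequality gives
\[
N_p(t)\le N_p(0)\exp\Big(C\int_0^tN_q\dd t'\Big),
\]
which no longer involves $k$ or $n$.

The case $p=q$ shows that $f_n$ exists and satisfies $N_q\le2N_q(0)$ on $[0,2T]$, where $T=c/\|\fin\|_{L^\infty_q}$. The case $p>q$ then bounds $N_p$ on the same interval whenever $\fin\in L^\infty_p$. Lemma \ref{l.compact} produces a weak solution on $(0,2T)$ with these bounds, which proves (b). Theorem \ref{t.reg} gives (a) and (c). \qed

\section{Nonexistence below the critical decay rate}\label{s.non}

We prove Theorem \ref{t.non} by contradiction. Let $f\le N\br v^{-q}$ be a weak solution with the stated datum. Note that $q>3$.

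\subsection{Reduction to a stationary linear problem}
For large $R$, set
\[
F_R(t,x,v)=R^qf(R^{-\gamma}t,\ Re_2+R^{1-\gamma}x,\ Rv),\qquad\mu_R=R^{3-q}F_R\dd v,\qquad\varrho_R=\mu_R(\R^3).
\]
Then $\cT F_R=R^{3-q}Q(F_R,F_R)$, $F_R\le N|v|^{-q}$, and $\varrho_R\lesssim1$. For each $\eta>0$, uniformly in $(t,x)$,
\begin{equation}\label{e.tail}
\int_{|v|>\eta}\br v^{\gamma+2s}\dd\mu_R\le C_\eta R^{3-q}\to0 .
\end{equation}
At $t=0$, we have $F_R\to|v|^{-q}$ and $\varrho_R\to\varrho_01_{x_1>0}$ a.e., where $\varrho_0=\int\br v^{-q}\dd v$. Along a subsequence, $F_R\rightharpoonup F$ and $\varrho_R\rightharpoonup\varrho$ weak-$*$, locally in $t\geq0$ and $v\ne0$.

Multiply the equation by $R^{3-q}$ and test it in $v$ with a cutoff equal to $1$ near $0$. Collisions between two small velocities do not contribute, so the collision term tends to zero by \eqref{e.tail}. So does the flux, since $\mu_R$ concentrates at $0$. Thus $\varrho=\varrho_01_{x_1>0}$ at all times.

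Next let $\varphi\in C_c^2(\R^3\setminus\{0\})$, and split both velocities in $R^{3-q}\br{Q(F_R,F_R),\varphi}$ at a small radius $\eta$. The part where both are small vanishes, by conservation of energy. The part where both are large is at most $C_\eta R^{3-q}$, by \eqref{e.W21}. The mixed part is
\[
\int_{|u|<\eta}\int F_R(v)\,G(v,u)\dd v\,\mu_R(\mathrm du),\qquad G(v,u)=\cA_{v-u}\varphi(v)+\cA_{u-v}\varphi(u).
\]
The function $G$ is continuous, vanishes near $(0,0)$, and is $O(\br v^{\gamma+2s})$ for $|u|\le1$. Letting $R\to\infty$ and then $\eta\to0$, we obtain, uniformly in $(t,x)$,
\[
R^{3-q}\br{Q(F_R,F_R),\varphi}=\varrho_R\int F_R\,\cG\varphi\dd v+o(1).
\]
Here
\[
\cG\varphi(v):=G(v,0)=|v|^\gamma\int[\varphi(v')+\varphi(v_*')-\varphi(v)]\dd\nu,
\]
with $v'=\cs^2v+\sn\cs|v|\omega$, $v_*'=v-v'$ and $\omega\perp v$. In particular, $|v'|=\cs|v|$ and $|v_*'|=\sn|v|$.

The same splitting bounds $\cT F_R$ in $L^\infty_{t,x}H^{-4}_{\rm loc}(\R^3\setminus\{0\})$. By \eqref{e.DL}, and since $|v|^{-q}\cG\varphi\in L^1$, the average $\int F_R\cG\varphi\dd v$ converges strongly in $L^1_{\rm loc}$. Therefore $F$ solves $\cT F=\varrho_01_{x_1>0}\,\cG^*F$ for all $t>0$ and $v\ne0$, with datum $|v|^{-q}$. In particular, $F=|v|^{-q}$ when $x_1<0<v_1$.

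Average $F$ over $(t,x_2,x_3)\in[0,L]^3$ and take a weak-$*$ limit as $L\to\infty$. Writing $x=\varrho_0x_1\in\R$, we get a function $0\le\bar F(x,v)\le N|v|^{-q}$, equal to $|v|^{-q}$ for $x<0<v_1$, with
\begin{equation}\label{e.stat}
\iint\bar F\,\big(v_1\partial_x\Psi+1_{x>0}\cG\Psi\big)\dd v\dd x=0\qquad\text{for all }\Psi\in C^2_c\big(\R\times(\R^3\setminus\{0\})\big).
\end{equation}

\subsection{The stationary problem has no such solution}
Fix a smooth, nonincreasing function $\zeta\geq0$ on $[0,\infty)$ that equals $1$ near $0$ and is positive exactly on $[0,1)$.

\emph{Step 1: $\bar F\not\equiv0$ on $I\times B_1$ for every open interval $I\subset(0,\infty)$.} For $\eta>0$ and $x\le1/(4\eta)$, let
\[
P=\zeta(|v|)\big(v_1-\tfrac12+\eta x\big)_+^3,\qquad J(x)=\int\bar Fv_1P\dd v .
\]
On the support of $P$ we have $v_1\ge1/4$ and $|v|\le1$. By \eqref{e.stat}, $J$ is locally Lipschitz, and $J(0)>0$ because of the values of $\bar F$ for $x<0$.

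Choose $\theta_0$ with $\int_{\theta<\theta_0}\sn^2\dd\nu\le\eta$. We have $\zeta(|v'|)\ge\zeta(|v|)$, and the mean of $v_1'$ in $\omega$ is $\cs^2v_1$. Convexity therefore gives
\[
\int_{\theta<\theta_0}[P(v')-P(v)]\dd\nu\ge-v_1\partial_xP .
\]
Dropping the other gain terms, we obtain $v_1\partial_xP+\cG P\ge-C_\eta v_1P$. Hence $J'\ge-C_\eta J$, and $J>0$ on $[0,1/(4\eta)]$. Since $\eta$ is arbitrary, the claim follows.

\emph{Step 2: $\bar F\equiv0$ on one such set.} Because $q_0<q<5+\gamma$, we can choose $k$ with
\[
2s<q-3-\gamma<k<2 .
\]
Define the finite positive constants
\[
a=\int(\cs^k+\sn^k-1)\dd\nu,\qquad\kappa=\int\big[\cs^k(1-\cs^{2-\gamma})+\sn^k(1-\sn^{2-\gamma})\big]\dd\nu .
\]
Let $\phi(v)=v_1|v|^{-\gamma}$, which satisfies $|\phi|\le1$ on $B_1$ since $\gamma\le1$. The means of $\phi(v')$ and $\phi(v_*')$ in $\omega$ are $\cs^{2-\gamma}\phi(v)$ and $\sn^{2-\gamma}\phi(v)$.

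For large $L$, let $\chi(Y)=\big((Y/L-1)(2-Y/L)\big)_+^3$. This function is convex near the ends of its support, so
\[
\sup_{|h|\le2}\big(\chi''(Y+h)\big)_-\lesssim L^{-2}\chi(Y).
\]
Set
\[
Y=\kappa x+\phi(v),\qquad\Psi=|v|^k\zeta(|v|)\chi(Y).
\]
The support of $\Psi$ lies in $\{x>0\}$. Let $Y'$ and $Y_*'$ be the values of $Y$ at $v'$ and $v_*'$. Since $\zeta$ is nonincreasing,
\[
\cG\Psi\ge|v|^{k+\gamma}\zeta(|v|)\Big[a\chi(Y)+\int\Big(\cs^k\big(\chi(Y')-\chi(Y)\big)+\sn^k\big(\chi(Y_*')-\chi(Y)\big)\Big)\dd\nu\Big].
\]
Expand $\chi$ about $Y$. The linear part of the integral is $-\kappa\phi\chi'(Y)$, and its contribution cancels $v_1\partial_x\Psi$. For $|v|\le1$ we have $|Y'-Y|\lesssim\theta$, and both increments are at most $2$. As $k>2s$, the remainder is at least $-CL^{-2}\chi(Y)$. Thus, for large $L$,
\begin{equation}\label{e.sub}
v_1\partial_x\Psi+\cG\Psi\ge\tfrac a2|v|^\gamma\Psi .
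\end{equation}

To use $\Psi$ in \eqref{e.stat}, we subtract $\Psi_r=\Psi\,\zeta(|v|/r)$. We have $|\nabla_v^j\Psi_r|\lesssim|v|^{k-j}1_{|v|\le r}$ for $j\le2$. Hence $|v_1\partial_x\Psi_r|+|\cG\Psi_r|\lesssim|v|^{k+\gamma}$ for $|v|\le2r$. For $|v|>2r$, only $v_*'$ can lie in $B_r$, and $|\cG\Psi_r|\lesssim|v|^{\gamma+2s}r^{k-2s}$. It follows that
\[
\iint\bar F\,|v_1\partial_x\Psi_r+\cG\Psi_r|\dd v\dd x\lesssim r^{k+\gamma+3-q}\to0\qquad\text{as }r\to0 .
\]
So \eqref{e.stat} holds for $\Psi$, and \eqref{e.sub} forces $\bar F=0$ a.e.\ where $\Psi>0$. That set contains $\{L+1<\kappa x<2L-1\}\times(B_1\setminus\{0\})$. This contradicts Step 1 and proves Theorem \ref{t.non}. \qed

\begin{thebibliography}{99}

\bibitem{DF} A.~Debussche and N.~Fournier. Existence of densities for stable-like driven SDE's with H\"older continuous coefficients. \emph{J. Funct. Anal.} 264, 2013.

\bibitem{DS} D.~Deng and S.~Sakamoto. Uniqueness and zeroth-order analysis of weak solutions to the non-cutoff Boltzmann equation. arXiv:2602.15601.

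\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Global weak solutions of Vlasov--Maxwell systems. \emph{Comm. Pure Appl. Math.} 42, 1989.

\bibitem{GH} W.~Golding and C.~Henderson. Global smooth solutions to the inhomogeneous Landau--Fermi--Dirac equation. arXiv:2608.31071.

\bibitem{GHS} W.~Golding, C.~Henderson, and L.~Silvestre. Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations. arXiv:2605.20426.

\bibitem{HWZ} Z.~Hao, M.~Wu, and X.~Zhang. Schauder estimates for nonlocal kinetic equations and applications. \emph{J. Math. Pures Appl.} 140, 2020.

\bibitem{HSTl} C.~Henderson, S.~Snelson, and A.~Tarfulea. Self-generating lower bounds and continuation for the Boltzmann equation. \emph{Calc. Var. Partial Differential Equations} 59, 2020.

\bibitem{HST} C.~Henderson, S.~Snelson, and A.~Tarfulea. Classical solutions of the Boltzmann equation with irregular initial data. arXiv:2207.03497.

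\bibitem{HSTd} C.~Henderson, S.~Snelson, and A.~Tarfulea. Decay estimates and continuation for the non-cutoff Boltzmann equation. arXiv:2311.02235.

\bibitem{IMS} C.~Imbert, C.~Mouhot, and L.~Silvestre. Decay estimates for large velocities in the Boltzmann equation without cutoff. \emph{J. \'Ec. polytech. Math.} 7, 2020.

\bibitem{ISs} C.~Imbert and L.~Silvestre. The Schauder estimate for kinetic integral equations. \emph{Anal. PDE} 14, 2021.

\bibitem{IS} C.~Imbert and L.~Silvestre. Global regularity estimates for the Boltzmann equation without cut-off. \emph{J. Amer. Math. Soc.} 35, 2022.

\bibitem{LLX} H.-G. Li, W.-X. Li, and C.-J. Xu. Local well-posedness for the Boltzmann equation with hard potentials. arXiv:2602.19148.

\bibitem{PW} A.~Pulvirenti and B.~Wennberg. A Maxwellian lower bound for solutions to the Boltzmann equation. \emph{Comm. Math. Phys.} 183, 1997.

\bibitem{Tr} H.~Triebel. \emph{Theory of Function Spaces III}. Birkh\"auser, 2006.

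\bibitem{V} C.~Villani. A review of mathematical topics in collisional kinetic theory. In \emph{Handbook of Mathematical Fluid Dynamics}, Vol.~I. North-Holland, 2002.

\end{thebibliography}

\end{document}
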